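\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\title{\bf The optimal bound on the lightest scalar\\ in gauged supersymmetric theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how heavy the lightest scalar of an $N=1$ theory can be made by adjusting the superpotential. The gauge group and the gauge kinetic function are arbitrary, and supersymmetry may be rigid or local. The answer is the minimum, over one real parameter, of an eigenvalue of an explicit Hermitian matrix. It is an upper bound at every stationary point, and we prove that it is optimal under a mild regularity condition. The bound of Brizi and Scrucca for a single $U(1)$, which involves only the Goldstino and Goldstone partners, is recovered at one end of the parameter range. It is in general not optimal, because the remaining chiral multiplets do not decouple when they are made heavy. We give a three-field model in which that bound is positive although every stationary point of every superpotential has a tachyon. We also confirm the expectation of Brizi and Scrucca that a Goldstone partner can by itself forbid metastable vacua.
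\end{abstract}

\section{Introduction}

A vacuum with spontaneously broken supersymmetry need not be stable, and its scalar masses cannot all be chosen at will. Besides the supertrace relation \cite{FGP}, there are restrictions on individual modes, which arise because symmetries fix part of the supersymmetric mass matrix. In many applications the kinetic terms and the gauging are better known than the superpotential. It is then useful to know the largest mass that the lightest scalar can have when the superpotential is left free. The sign of the corresponding square mass decides whether a metastable vacuum is possible at all.

For chiral multiplets alone the answer is known. The average square mass of the two Goldstino partners is fixed by a sectional curvature of the scalar manifold \cite{GRS1,GRS2} (see also \cite{DD}). All other scalars can be made heavy, so that the resulting condition is also sufficient \cite{CGGLPS}. The Goldstino condition was extended to general gauged supergravity in \cite{GRS3}, as a necessary condition. Brizi and Scrucca \cite{BS} then observed that the partners of the would-be Goldstone bosons must be included too. For rigid theories with one $U(1)$ and a constant gauge coupling, they showed that the lightest square mass cannot exceed
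\begin{equation}
m^2_{\rm BS}=\tfrac12\big(m^2_{f\bar f}+2m^2_{x\bar x}\big)
-\tfrac12\sqrt{\big(m^2_{f\bar f}-2m^2_{x\bar x}\big)^2+8\,|m^2_{f\bar x}|^2}\,,
\label{BS}
\end{equation}
where $f$ and $x$ are unit vectors along the Goldstino and Goldstone directions. They argued that this value can always be reached by making the other multiplets heavy. They left open the cases of larger gauge groups and of supergravity, and the existence of models obstructed only by the Goldstone partners. Later studies applied the Goldstino condition to string models \cite{FS} and to $N=2$ theories \cite{LSS,CSS}, but we know of no improvement of (\ref{BS}).

The aim of this paper is to solve the optimization over the superpotential exactly, for any gauge group, any gauge kinetic function and any value of the Planck mass. This requires a new ingredient already for one $U(1)$. Gauge invariance fixes not only the supersymmetric masses of the Goldstone multiplets, but also their supersymmetric mixing with all the other multiplets. The resulting level repulsion stays finite when those multiplets become heavy. It differs from the repulsion studied in \cite{BS0}, which is controlled by Yukawa couplings and can be tuned away. One must therefore optimize over finite values of the free masses.

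Our main result is the following. Fix the vacuum point and the values there of the superpotential and of the auxiliary fields. Then the lightest physical square mass satisfies
\begin{equation}
m^2_{\min}\le m^2=\min_{0\le t\le\infty}m^2(t)\,,
\label{main}
\end{equation}
where $m^2(t)$ is the $2d$-th largest eigenvalue of
\begin{equation}
\begin{pmatrix}H_0-t^2P& t\,\bar\Omega\\ -t\,\Omega&\bar H_0-t^2P\end{pmatrix}
\quad\text{relative to the metric}\quad
\begin{pmatrix}\gamma&0\\0&\bar\gamma\end{pmatrix}.
\label{matrix}
\end{equation}
Here $d$ counts the complex Goldstino and Goldstone directions that are not pure gauge, and $P$ projects onto the remaining fields. The antisymmetric matrix $\Omega$ encodes the fixed mixing between the two sets, $H_0$ is a fixed part of the Hermitian mass matrix, and $\gamma$ is the scalar metric corrected for the absorbed modes. None of these depends on the second or higher derivatives of the superpotential.

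We prove that $m^2$ is exactly the supremum of $m^2_{\min}$ wherever the dimension of the complexified gauge orbits is locally constant. In supergravity we also require that the Goldstino direction is not tangent to the complexified orbit. These conditions always hold in the setting of (\ref{BS}), and there $m^2(\infty)=m^2_{\rm BS}$. The two bounds can have opposite signs, even after they are maximized over all vacua of a theory. So (\ref{BS}) is a valid bound, but its positivity is not sufficient for metastability.

In section 2 we collect the properties of gauged theories that we need. In section 3 we separate the fixed and the adjustable parts of the scalar mass matrix. In section 4 we derive the bound, and in section 5 we prove that it is optimal. In section 6 we describe cases where it simplifies, and in section 7 we conclude. Appendix A contains the examples.

\section{General gauged theories}

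Let us consider a two-derivative $N=1$ theory at tree level, with $n$ chiral multiplets and any number of vector multiplets \cite{CFGV}. It has a K\"ahler potential $K$, a superpotential $W$, holomorphic Killing vectors $X^i_a$, and a holomorphic gauge kinetic function with positive real part $h_{ab}$. The gauge couplings are absorbed in $h_{ab}$, and indices are moved with $h_{ab}$ and $g_{i\bar\jmath}=K_{i\bar\jmath}$. We set $\kappa=M_{\rm P}^{-2}$, so that rigid supersymmetry corresponds to $\kappa=0$.

We take $W$ to be gauge invariant, $X_a^iW_i=0$. The Killing potentials $D_a$ satisfy $\partial_iD_a=-i\bar X_{ai}$, and the Hermitian charge matrices are $Q_a{}^i{}_j=i\nabla_jX_a^i$. For $\kappa=0$ the $D_a$ may include Fayet--Iliopoulos constants. For $\kappa>0$ we take $K$ invariant and $D_a=iX_a^iK_i$. After a K\"ahler transformation, this also covers a gauged $R$-symmetry near any point with $W\neq0$.

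With $\nabla_i$ covariant under both coordinate and K\"ahler transformations, we define
\begin{equation}
L=e^{\kappa K/2}W\,,\qquad \bar F_i=-\nabla_iL\,,\qquad \mu_{ij}=\nabla_i\nabla_jL\,,
\end{equation}
where $\nabla_iL=e^{\kappa K/2}(W_i+\kappa K_iW)$. The scalar potential is
\begin{equation}
V=|F|^2-3\kappa|L|^2+U\,,\qquad U=\tfrac12h^{ab}D_aD_b\,.
\end{equation}
The function $U$ is gauge invariant and independent of $W$. The condition $V_i=0$ reads
\begin{equation}
\mu_{ij}F^j=2\kappa\bar L\bar F_i+U_i\,,\qquad
U_i=-i\bar X_{ai}D^a-\tfrac12\partial_ih_{ab}D^aD^b\,.
\label{stat}
\end{equation}
The invariance of $W$, and the derivative of this condition, give at every point
\begin{align}
&X_a^i\bar F_i=i\kappa D_aL\,,\label{inv1}\\
&\mu_{ij}X_a^j=-iQ_a{}^j{}_i\bar F_j-\kappa L\bar X_{ai}+i\kappa D_a\bar F_i\,.\label{inv2}
\end{align}
Using these, the components $X_a^iV_i=0$ of (\ref{stat}) take a known form \cite{GRS3} that does not contain $\mu_{ij}$:
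\begin{equation}
Q_a{}^j{}_iF^i\bar F_j=iX_a^iU_i+\kappa D_a\big(|F|^2-\kappa|L|^2\big)\,.
\label{DF}
\end{equation}

At a stationary point the vector square masses are $M^2_{ab}=2\re(g_{i\bar\jmath}X^i_a\bar X^{\bar\jmath}_b)$. The two blocks of the scalar mass matrix are
\begin{align}
&m^2_{i\bar\jmath}=g^{k\bar l}\mu_{ik}\bar\mu_{\bar\jmath\bar l}+S_{i\bar\jmath}\,,\label{herm}\\
&m^2_{ij}=-F^k\nabla_i\mu_{jk}-\kappa\bar L\mu_{ij}+\nabla_iU_j\,,\label{holo}
\end{align}
where
\begin{equation}
S_{i\bar\jmath}=-R_{i\bar\jmath k\bar l}F^k\bar F^{\bar l}
+\kappa\big(|F|^2-2\kappa|L|^2\big)g_{i\bar\jmath}-\kappa\bar F_iF_{\bar\jmath}+U_{i\bar\jmath}\,,
\label{S}
\end{equation}
and $R_{i\bar\jmath k\bar l}=K_{i\bar\jmath k\bar l}$ in normal coordinates.

From now on $K$, $X_a^i$, $D_a$ and $h_{ab}$ are fixed. We call \emph{background} a point $\phi_0$ together with values of $L$ and $F^i$ that some superpotential realizes with $V_i(\phi_0)=0$. A background determines the vacuum energy, the gravitino and vector masses, and $S_{i\bar\jmath}$. We shall maximize the lightest physical square mass $m^2_{\min}$ over all the superpotentials that realize a given background. A vacuum is called metastable if $m^2_{\min}>0$.

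\section{Structure of the scalar mass matrix}

Let $v\in\mathbb C^n$ be a fluctuation around $\phi_0$, written in a basis that is orthonormal for $g_{i\bar\jmath}$. The quadratic part of the potential is the real form
\begin{equation}
\cV(v)=H(v)+\re\big(m^2_{ij}v^iv^j\big)\,,\qquad H(v)=m^2_{i\bar\jmath}v^i\bar v^{\bar\jmath}\,.
\end{equation}
We use the same symbol for a form, its polarization and its matrix, as in $H(v,v')=v^\dagger Hv'$. The would-be Goldstone modes form the \emph{real} span $\cG$ of the vectors $X_a$. Differentiating the gauge invariance of $V$ at a stationary point shows that $\cG$ lies in the kernel of $\cV$. We also need the complex subspaces
\begin{equation}
\cZ=\cG\cap i\cG\,,\qquad \cO=\cG+i\cG\,,\qquad \cE=\cO+\mathbb CF\,,\qquad \cR=\cE^\perp\,.
\end{equation}
The space $\cO$ is tangent to the complexified gauge orbit, and $\cZ$ consists of the complex directions whose two real components are both absorbed. The space $\cE$ contains the Goldstino and Goldstone directions, and $\cR$ describes the remaining fields. We set
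\begin{equation}
d=\dim\cE-\dim\cZ\,,\qquad r=\dim\cR\,,
\end{equation}
and assume $d\ge1$, since otherwise $\cE$ contains no physical scalar.

The physical norm of $v$ is that of its component orthogonal to $\cG$. Its square is
\begin{equation}
\Gamma(v)=|v|^2-2M^{-2\,ab}\re(X_a^\dagger v)\re(X_b^\dagger v)\,,
\end{equation}
where $M^{-2}$ is the inverse of $M^2$ on the broken generators. Thus $m^2_{\min}$ is the largest $\lambda$ such that $\cV-\lambda\Gamma\ge0$. Averaging over $v$ and $iv$ turns $\cV$ into $H$, and $\Gamma$ into the Hermitian form
\begin{equation}
\gamma_{i\bar\jmath}=g_{i\bar\jmath}-M^{-2\,ab}\bar X_{ai}X_{b\bar\jmath}\,.
\label{gamma}
\end{equation}
By construction $\gamma$ is non-negative, with kernel $\cZ$. For an Abelian group it equals $\frac12g$ on $\cO$ and $g$ on $\cO^\perp$. For a non-Abelian group the imaginary part of $X_a^\dagger X_b$ is proportional to $f_{ab}{}^cD_c$, with $f_{ab}{}^c$ the structure constants. The directions $iX_a$ can then overlap with the absorbed modes, and (\ref{gamma}) accounts for this.

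Since $\cZ$ also lies in the kernel of $H$, we may restrict both Hermitian forms to $\cZ^\perp$, which has dimension $d+r$. The averaged inequality gives
\begin{equation}
m^2_{\min}\le m_H^2\,,\qquad m_H^2=\min_{0\ne v\in\cZ^\perp}\frac{H(v)}{\gamma(v)}\,.
\label{mH}
\end{equation}

Let us now see how $H$ depends on the superpotential. Write $v=(u,w)$ with $u\in\cE$ and $w\in\cR$, and correspondingly
\begin{equation}
\mu=\begin{pmatrix}a&b^T\\ b&\nu\end{pmatrix}.
\end{equation}
Eqs.~(\ref{stat}) and (\ref{inv2}) give the action of $\mu$ on all of $\cE$, so the background determines both $a$ and $b$. In particular $b$ is given by
\begin{equation}
w^i\mu_{ij}X^j_a=-iF^\dagger Q_aw\,,\qquad
w^i\mu_{ij}F^j=-\tfrac12w^i\partial_ih_{ab}D^aD^b\,,\qquad w\in\cR\,.
\label{b}
\end{equation}
Only the symmetric $r\times r$ matrix $\nu$ can be adjusted. From (\ref{herm}) we obtain
\begin{equation}
H(v)=H_0(v)+|bu+\nu w|^2\,,\qquad H_0(v)=|au+b^Tw|^2+S(v)\,,
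\label{split}
\end{equation}
where $H_0$ is fixed by the background.

Eq.~(\ref{split}) shows why heavy fields do not decouple. The restriction of $H$ to $\cE$ contains the positive term $|bu|^2$. If $\nu$ is very large, the very small displacement $w=-\nu^{-1}bu$ removes this term completely. Retaining it requires a finite $\nu$, and then the fields in $\cR$ may themselves be light or tachyonic.

\section{Bound on the lightest mass}

We now look for bounds on $m_H^2$ that do not depend on $\nu$. In this section all vectors lie in $\cZ^\perp$, so that $u$ has $d$ components. Eigenvalues are taken relative to $\gamma$ and counted with multiplicity.

A first bound follows by setting $w=0$, which is the strategy of \cite{BS}. For a reason that will appear shortly, we denote it by
\begin{equation}
m^2(\infty)=\min_{u\neq0}\frac{H_0(u)+|bu|^2}{\gamma(u)}\,.
\label{minf}
\end{equation}

A second bound follows by setting instead $bu+\nu w=0$. These $r$ equations define a subspace of dimension at least $d$, on which $H_0=H\ge m_H^2\gamma$. The subspace depends on $\nu$, but the min-max principle needs only its dimension. It gives
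\begin{equation}
m_H^2\le m^2(0)\,,\qquad m^2(0)=\text{$d$-th largest eigenvalue of $H_0$}\,.
\end{equation}

Neither argument uses the symmetry of $\nu$. To exploit it, take two fluctuations $v=(u,w)$ and $v'=(u',w')$ and a mass parameter $t\ge0$, and define
\begin{equation}
\cH_t=H_0(v)+H_0(v')-t^2\big(|w|^2+|w'|^2\big)+2t\re\big(w^Tbu'-w'^Tbu\big)\,.
\label{Ht}
\end{equation}
This is a Hermitian form in $(v,\bar v')$. Its matrix is the one in (\ref{matrix}), with
\begin{equation}
P=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&-b^T\\ b&0\end{pmatrix}.
\end{equation}
Let $m^2(t)$ be its $2d$-th largest eigenvalue relative to $\gamma_2=\gamma(v)+\gamma(v')$. For $t=0$ this agrees with the previous definition. Because $w'^T\nu w=w^T\nu w'$, expanding the squares gives the identity
\begin{equation}
H(v)+H(v')=\cH_t+|bu+\nu w+t\bar w'|^2+|bu'+\nu w'-t\bar w|^2\,.
\end{equation}
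The vanishing of the two squares amounts to $2r$ complex linear conditions on $(v,\bar v')$. On their solution space, of dimension at least $2d$, we have $\cH_t\ge m_H^2\gamma_2$. Therefore $m_H^2\le m^2(t)$ for every $t$.

To study large $t$, replace $w,w'$ by $w/t,w'/t$. This does not change the number of positive or negative eigenvalues of $\cH_t-\lambda\gamma_2$. As $t\to\infty$ the rescaled form tends to
\begin{equation}
(H-\lambda\gamma)(u)+(H-\lambda\gamma)(u')-|\bar w-bu'|^2-|\bar w'+bu|^2\,.
\end{equation}
This has $2d$ positive eigenvalues if $\lambda<m^2(\infty)$, and more than $2r$ negative ones if $\lambda>m^2(\infty)$. Hence $m^2(t)$ tends to (\ref{minf}), and is continuous on $[0,\infty]$.

Summarizing, at every stationary point of every superpotential we have
\begin{equation}
m^2_{\min}\le m_H^2\le m^2\,,\qquad m^2=\min_{0\le t\le\infty}m^2(t)\,,
\label{bound}
\end{equation}
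and $m^2$ depends only on the background. Its supremum over all backgrounds is an absolute bound for the theory.

\section{Optimality of the bound}

We call $\phi_0$ \emph{regular} if near it there are $n-\dim\cO$ gauge-invariant holomorphic functions $z^\alpha$ that vanish at $\phi_0$ and have independent differentials there. These differentials span the covectors that annihilate $\cO$. By the Frobenius theorem, a point is regular whenever the rank of $X_a^i$ is constant near it. This holds on an open dense set, and for one $U(1)$ it holds wherever the symmetry is broken. We shall show that at a regular point with $F\notin\cO$ neither inequality in (\ref{bound}) can be improved. We only add to $W$ polynomials of degree at most three in the $z^\alpha$, so these changes are globally defined whenever the $z^\alpha$ are.

Let us first describe the available freedom. Constant and linear terms give any $L$ and $F^i$ that obey (\ref{inv1}). A quadratic term shifts $\mu$ by an arbitrary symmetric form $\delta\mu$ that annihilates $\cO$, and it shifts $V_i$ by $-\delta\mu_{ij}F^j$. If (\ref{DF}) holds then $V_i$ annihilates $\cO$, and since $F\notin\cO$ it can be cancelled in this way. Thus (\ref{inv1}) and (\ref{DF}) are the only conditions on such a background. The shifts that preserve stationarity are those that annihilate $\cE$, so $\nu$ is indeed an arbitrary symmetric matrix. Finally, a cubic term leaves the background and $H$ unchanged, and shifts $m^2_{ij}$ by $-e^{\kappa K/2}\delta W_{ijk}F^k$. Every quadratic form on $\mathbb C^n/\cO$ is the derivative of a cubic form along the non-zero vector $F$. So $m^2_{ij}$ can be shifted by any symmetric form that annihilates $\cO$.

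We begin with the first inequality in (\ref{bound}), keeping $\nu$ fixed. Set $\lambda=m_H^2$, $\cV_\lambda=\cV-\lambda\Gamma$ and $H_\lambda=H-\lambda\gamma\ge0$. Polarizing the relation between these forms gives $\cV_\lambda(v,v')+\cV_\lambda(iv,iv')=2\re H_\lambda(v,v')$. Since $\cG$ lies in the kernel of $\cV_\lambda$, it follows that
\begin{equation}
\cV_\lambda(v,ix)=2\re H_\lambda(v,ix)\qquad\text{for all }v\in\mathbb C^n,\ x\in\cG\,.
\label{gold}
\end{equation}
As $H_\lambda$ is semidefinite, $\cO$ has a complex complement $\cN$ that is $H_\lambda$-orthogonal to it. For $v\in\cN$ and $x,x'\in\cG$, eq.~(\ref{gold}) yields
\begin{equation}
\cV_\lambda(v+x'+ix)=\cV_\lambda(v)+2H_\lambda(x)\,.
\label{blocks}
\end{equation}
On $\cN$ the difference $\cV_\lambda-H_\lambda$ is the real part of a complex symmetric form. Extended by zero on $\cO$, this form can be cancelled by a cubic term in $W$. Then (\ref{blocks}) is non-negative, and so $m^2_{\min}=m_H^2$.

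We turn to the second inequality, and work again in $\cZ^\perp$. Given $\lambda<m^2$, we must find a symmetric $\nu$ such that $H-\lambda\gamma>0$. There is nothing to prove if $r=0$. Otherwise, treat $y=\nu w$ as an independent variable, and define on pairs $\xi=(w,y)\in\mathbb C^{2r}$ the forms
\begin{align}
&q(\xi)=\min_u\hat q(u,\xi)\,,\qquad \hat q(u,\xi)=(H_0-\lambda\gamma)(v)+|bu+y|^2\,,\\
&\omega(\xi,\xi')=y^Tw'-y'^Tw\,.
\end{align}
Since $\lambda<m^2(\infty)$, the form $\hat q(u,0)$ is positive definite. The minimum therefore exists and defines a Hermitian form $q$. Clearly $H-\lambda\gamma>0$ if and only if $q$ is positive definite on the graph $y=\nu w$. Moreover $\nu$ is symmetric if and only if this graph is Lagrangian, that is, an $r$-dimensional subspace on which $\omega$ vanishes. The Lagrangian subspaces form a connected complex manifold, in which those that are not graphs form a proper analytic subset. Graphs are thus dense, and it is enough to find any Lagrangian subspace on which $q>0$.

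To translate the hypothesis $\lambda<m^2(t)$, introduce
\begin{equation}
q_t=q(\xi)+q(\xi')+2t\re\omega(\xi,\xi')\,,
\end{equation}
which is Hermitian in $(\xi,\bar\xi')$, and let $\hat q_t$ be the same expression with $\hat q$ in place of $q$. Denote by $n_+$ the number of positive eigenvalues. Completing the squares in $u,u'$ gives $n_+(\hat q_t)=2d+n_+(q_t)$. Completing them instead in $y,y'$ gives
\begin{equation}
\hat q_t=\cH_t-\lambda\gamma_2+|bu+y+t\bar w'|^2+|bu'+y'-t\bar w|^2\,,
\end{equation}
so that $n_+(\hat q_t)=2r+n_+(\cH_t-\lambda\gamma_2)\ge2r+2d$. We conclude that
\begin{equation}
n_+(q_t)\ge2r\qquad\text{for all }t\ge0\,.
\label{inertia}
\end{equation}

We now prove that (\ref{inertia}) implies the existence of a positive Lagrangian subspace. Criteria based on a doubled matrix are known for a Hermitian form paired with a \emph{symmetric} one, from the work of Bernhardsson, Rantzer and Qiu \cite{BRQ}; see \cite{Karow} for related formulas. The use of an antilinear operator to decompose such pairs is also a classical device (see for instance \cite{SZ}). We give a complete argument for the antisymmetric case needed here.

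Define an antilinear map $J$ by $q(\xi,\xi')=\omega(J\xi,\xi')$. Hermiticity of $q$ implies
\begin{equation}
\omega(J^2\xi,\xi')=-\overline{\omega(J\xi,J\xi')}\,.
\label{J}
\end{equation}
The left-hand side is therefore antisymmetric. It follows that the linear map $J^2$ is self-adjoint for $\omega$, and that its characteristic polynomial is the square of a Pfaffian of degree $r$.

We may assume that this Pfaffian has distinct non-zero roots. Indeed, $q_t/(1+t)$ extends continuously to $t=\infty$, where it has $2r$ positive eigenvalues because $\omega$ is non-degenerate. By compactness, (\ref{inertia}) survives when any sufficiently small positive form is subtracted from $q$. A subspace that is positive for the new form is also positive for $q$. A zero or repeated root is a polynomial condition on the real parameters of $q$, and it does not hold identically, as sums of the blocks (\ref{def}) below with distinct $\sigma$ show. A generic subtraction therefore avoids it.

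The generalized eigenspaces $E_\alpha$ of $J^2$ are then two-dimensional and mutually $\omega$-orthogonal. On each of them the antisymmetric form (\ref{J}) is a multiple of $\omega$, so that $J^2=\alpha$ there. Since $J$ maps $E_\alpha$ onto $E_{\bar\alpha}$, the form $q$ pairs $E_\alpha$ only with $E_{\bar\alpha}$. The space thus splits into blocks that are orthogonal for both $q$ and $\omega$. There are three kinds.

The first kind is $E_\alpha\oplus E_{\bar\alpha}$ with $\alpha$ not real. Take $e_1,e_2\in E_\alpha$ with $\omega(e_1,e_2)=1$, and let $\beta$ be the square root of $\bar\alpha$ with $\re\beta>0$. By (\ref{J}), $\omega(Je_1,Je_2)=-\beta^2$. The vectors
\begin{equation}
\xi_1=e_1-\beta^{-1}Je_2\,,\qquad \xi_2=e_2+\beta^{-1}Je_1
\end{equation}
then satisfy $\omega(\xi_1,\xi_2)=0$ and $q(\xi_i,\xi_j)=2\re\beta\,\delta_{ij}$. They span a positive Lagrangian subspace of the block.

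For real $\alpha$, choose a $q$-orthogonal basis of $E_\alpha$ with $|q(e_1)|=|q(e_2)|=\sigma>0$ and $\omega(e_1,e_2)=1$. The second kind of block is the one where $q$ is indefinite. Then $\alpha=\sigma^2$, and any positive vector spans a positive Lagrangian line. The third kind is the one where $q$ is definite:
\begin{equation}
q(e_i,e_j)=\pm\sigma\,\delta_{ij}\,,\qquad \omega(e_1,e_2)=1\,,\qquad \alpha=-\sigma^2\,.
\label{def}
\end{equation}
A positive block again contains a positive Lagrangian line. Only the negative blocks remain to be dealt with.

For this we count the signature $n_+-n_-$ of $q_t$, which is non-negative by (\ref{inertia}). A vector in the kernel of $q_t$ obeys $J\xi=t\xi'$ and $J\xi'=-t\xi$, so that $J^2\xi=-t^2\xi$. On blocks of the first two kinds $q_t$ is therefore never degenerate, and its signature keeps the value zero that it has at large $t$. On a block (\ref{def}) the eigenvalues of $q_t$ are $\pm\sigma+t$ and $\pm\sigma-t$, each twice. Its signature is $\pm4$ for $t<\sigma$ and zero for $t>\sigma$. Hence, for generic $t$, there are at least as many positive as negative blocks with $\sigma>t$.

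Order each of these two families by decreasing $\sigma$, and take $t$ just below the $j$-th negative value $\sigma^-_j$. We see that a $j$-th positive block exists with $\sigma_j^+\ge\sigma_j^-$. The inequality is strict because the roots are distinct. In the sum of these two blocks, the vectors
\begin{equation}
\xi_1=e_1^++e_2^-\,,\qquad \xi_2=e_2^++e_1^-
\end{equation}
satisfy $\omega(\xi_1,\xi_2)=0$ and $q(\xi_k,\xi_l)=(\sigma_j^+-\sigma_j^-)\delta_{kl}$. Adding the subspaces found in all these pairs and in all the unpaired blocks gives a positive Lagrangian subspace of $\mathbb C^{2r}$. This completes the argument for $F\notin\cO$.

Let us finally consider a regular point with $F\in\cO$ and $b=0$. Here cubic terms have no effect, but ordinary decoupling works. Shift $\nu$ by $\rho$ times the identity. On $\cR$ the form $\cV$ grows like $\rho^2|w|^2$, since (\ref{holo}) is at most linear in $\rho$. By (\ref{split}) and (\ref{gold}), its entries with one argument in $\cO$ do not depend on $\rho$. As $\rho\to\infty$, $m^2_{\min}$ therefore tends to the minimum of $\cV/\Gamma$ on $\cO$. By (\ref{gold}) this is at least $m^2(\infty)\ge m^2$, and the bound is again optimal. In a rigid theory $F$ is orthogonal to $\cO$, so $F\in\cO$ means $F=0$, and then $b=0$ by (\ref{b}).

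Summarizing, we have proved that
\begin{equation}
\sup_W\,m^2_{\min}=\min_{0\le t\le\infty}m^2(t)
\label{sharp}
\end{equation}
for every regular background of a rigid theory, and for every regular background of a supergravity theory with $F\notin\cO$ or $b=0$. Such a background can be made metastable if and only if $m^2(t)>0$ for all $t\in[0,\infty]$. The supremum may be reached only in a limit where some masses diverge.

\section{Special classes of theories}

Let us first identify the cases where the Goldstino and Goldstone directions give the full answer. Restricting $\cH_t$ to the $2d$-dimensional subspace $w=w'=0$ gives a lower estimate on every $m^2(t)$. Therefore
\begin{equation}
\min_{u\ne0}\frac{H_0(u)}{\gamma(u)}\;\le\; m^2\;\le\;\min_{u\ne0}\frac{H_0(u)+|bu|^2}{\gamma(u)}\,.
\label{sandwich}
\end{equation}
Both sides involve only $d\times d$ matrices, and they coincide when $b=0$. By (\ref{b}), this happens when all the vectors $Q_aF$ lie in $\cE$ and $\partial_ih_{ab}D^aD^b$ vanishes along $\cR$. It includes theories without gauging, where we recover the result of \cite{CGGLPS}. It also includes all theories with $r=0$, such as the two-field examples of \cite{BS}.

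The next simplest case is $r=1$, where every line in $\mathbb C^2$ is Lagrangian. If $\lambda$ lies below both $m^2(\infty)$ and $m^2(0)$, then (\ref{inertia}) holds at $t=0$, so $q$ has a positive vector. This already gives a $\nu$ with $m_H^2>\lambda$. Hence
\begin{equation}
m^2=\min\big\{m^2(0),\,m^2(\infty)\big\}\qquad\text{for }r=1\,.
\label{r1}
\end{equation}
For $r=2$ the two endpoints no longer suffice, as shown at the end of appendix A.

Consider now a single broken $U(1)$ with $F\notin\cO$, and any $r$. Let $x=X/|X|$, and let $f$ be the unit vector along the part of $F$ orthogonal to $X$. Then $d=2$, and $\gamma={\rm diag}(1,\frac12)$ in the basis $(f,x)$. Evaluating (\ref{minf}) gives
\begin{equation}
m^2(\infty)=m^2_{\rm BS}\,.
\end{equation}
With this definition of $f$, the bound (\ref{BS}) thus extends to supergravity and to a field-dependent coupling.

Finally, take a rigid $U(1)$ theory with $K=|\Phi|^2$, $X=-iQ\Phi$, unit gauge coupling and $D\ne0$. Then $|X|^2=\frac12M^2$, and (\ref{DF}) reads $Q_{f\bar f}|F|^2=\frac12M^2D$. Using (\ref{stat}) and (\ref{inv2}) in (\ref{split}), we find
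\begin{equation}
H_0=D\,Q+\frac{D}{Q_{f\bar f}}\,Qff^\dagger Q+\big(\tfrac12M^2+DQ_{f\bar f}\big)xx^\dagger\,,
\label{flat}
\end{equation}
together with $bf=0$ and $|bx|^2=(D/Q_{f\bar f})\,|PQf|^2$. So $b$ vanishes when $f$ is an eigenvector of $Q$. This is the case for the configuration that gives the maximal value $|q_{\max}/q_{\min}|M^2$ in \cite{BS}, and that value is unaffected. On other backgrounds $m^2$ can be strictly smaller than $m^2_{\rm BS}$.

\section{Conclusions}

We have found the largest square mass that the lightest scalar of a gauged $N=1$ theory can approach when the superpotential is adjusted. The result (\ref{sharp}) applies to any gauge group and any gauge kinetic function, with or without gravity. It replaces the search over all second and third derivatives of the superpotential by a minimization over one real variable. Its positivity is a necessary and sufficient condition for metastability on a given background. The remaining maximization over backgrounds depends on the model, and may be done at a prescribed value of the vacuum energy.

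The result also changes the picture of which fields are dangerous. In the presence of a gauging, a scalar can be involved in an unavoidable instability even though its own supersymmetric mass is free. If this mass is small the scalar is tachyonic, and if it is large it pushes down a Goldstone partner. The three-field model of appendix A shows that there need not be any stable window in between.

The bound holds at all stationary points, but we have not proved optimality in two situations. One is that of non-regular points, where a residual symmetry can forbid some entries of $\nu$. The other is that of supergravity backgrounds with $F\in\cO$ and $b\neq0$. Stronger bounds may exist there, or when the superpotential is restricted to a special form.

\appendix

\section{Explicit examples}

All the models in this appendix are rigid, with one $U(1)$, an invariant K\"ahler potential and no Fayet--Iliopoulos term, so they satisfy the assumptions of \cite{BS}. We set the constant gauge coupling to one. Any other value only multiplies $V$ by a constant, after a rescaling of $W$.

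As a first example, take three fields with canonical K\"ahler potential and charges $(-3,\frac14,2)$. These are the eigenvalues of
\begin{equation}
Q=\begin{pmatrix}1&0&\sqrt{3/2}\\0&-1&\sqrt{15}/2\\ \sqrt{3/2}&\sqrt{15}/2&-3/4\end{pmatrix}.
\end{equation}
Choose $f$ and $x$ to be the first two basis vectors. Then $D=\frac12(Q^{-1})_{x\bar x}M^2=\frac34M^2$, and (\ref{DF}) is solved by $|F|^2=\frac12M^2D$. From (\ref{flat}) we get $m^2_{f\bar f}=2D$, $2m^2_{x\bar x}=\frac{13}3D$ and $m^2_{f\bar x}=0$. In units of $D$, the eigenvalues of $H_0$ relative to $\gamma$ are the roots of
\begin{equation}
(\lambda-2)\big(\lambda-\tfrac43\big)\big(\lambda-\tfrac34\big)-6\big(\lambda-\tfrac43\big)-\tfrac{15}2(\lambda-2)\,.
\end{equation}
This is positive at $\lambda=\frac53$ and negative at $\lambda=\frac74$, so its middle root lies between these values. By (\ref{r1}),
\begin{equation}
\tfrac53D<m^2<\tfrac74D\,,\qquad\text{whereas}\qquad m^2_{\rm BS}=2D\,.
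\end{equation}
The improvement is thus strict even for a flat scalar manifold.

As a second example, we construct a model in which the two bounds disagree on the existence of a metastable vacuum. The fields are $T,z_1,z_2$, the Killing vector is $X=i\partial_T$, and so $W=W(z_1,z_2)$. In suitable units, we define $K$ by the Legendre transformation
\begin{align}
&K=\tilde K-\tau(T+\bar T)\,,\qquad \tilde K_\tau=T+\bar T\,,\\
&\tilde K=\log\tau+\frac1{p_1}\log\big(1+|z_1|^2\big)-\frac4{p_2}\log\big(1-\tfrac14|z_2|^2\big)\,,\label{model}\\
&p_1=1-2s-s^2\,,\qquad p_2=1+s^2\,,\qquad s=\tau^2\,.
\end{align}
The field space is the region of the variables $(\tau,{\rm Im}\,T,z_1,z_2)$ where $\tau>0$, $p_1>0$, $|z_2|<2$ and $\tilde K_{\tau\tau}<0$. It contains $z=0$ for all $0<s<\sqrt2-1$. On this range, with primes denoting derivatives in $s$,
\begin{equation}
p_1<p_2\,,\quad p_1+p_2<2\,,\quad p_1p_2<1\,,\quad
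\theta\equiv p_1'p_2-p_2'p_1=-2-4s+2s^2<-2\,.
\label{ineq}
\end{equation}
Differentiating $K_T=-\tau$ and $K_\alpha=\tilde K_\alpha$ gives the positive metric
\begin{equation}
\tilde K_{\alpha\bar\beta}\,dz_\alpha d\bar z_\beta+\frac{|dT-\tilde K_{\tau\alpha}dz_\alpha|^2}{-\tilde K_{\tau\tau}}\,.
\label{metric}
\end{equation}
Since $D=\tau$, the potential is
\begin{equation}
V=\tfrac12s+p_1\big(1+|z_1|^2\big)^2|W_1|^2+p_2\big(1-\tfrac14|z_2|^2\big)^2|W_2|^2\,.
\end{equation}

This expression keeps its form under holomorphic isometries of the sphere acting on $z_1$ and of the hyperbolic disc acting on $z_2$. Near any stationary point we can thus choose coordinates in which it lies at $z=0$, with $W_\alpha=c_\alpha\ge0$. Stationarity in $s$ gives
\begin{equation}
(2+2s)\,c_1^2-2s\,c_2^2=\tfrac12\,,
\label{stats}
\end{equation}
so that $c_1>0$. Stationarity in $z_\alpha$ says that $W_{\alpha\beta}$ annihilates $(p_1c_1,p_2c_2)$. Hence $W_{\alpha\beta}=\rho\,\ell_\alpha\ell_\beta$, with $\ell=(p_2c_2,-p_1c_1)$ and $\rho$ an arbitrary complex number. Setting $N=p_1p_2(p_1c_1^2+p_2c_2^2)$, the quadratic part of $V$ is
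\begin{align}
\cV={}&(c_2^2-c_1^2)\,\delta s^2+2\theta c_1c_2\,\delta s\re(\rho\,\ell\cdot z)+N|\rho\,\ell\cdot z|^2\nonumber\\
&+2p_1c_1^2|z_1|^2-\tfrac12p_2c_2^2|z_2|^2+\re(B_{\alpha\beta}z_\alpha z_\beta)\,,
\end{align}
where $B_{\alpha\beta}$ contains the third derivatives of $W$. Write $\delta s=2\re\zeta$, with $\zeta=v^i\partial_is$. By (\ref{metric}), $(\zeta,z_1,z_2)$ are orthogonal complex coordinates on the tangent space. The vector $X$ points along $\zeta$, and $F$ along $(0,p_1c_1,p_2c_2)$. The Hermitian part of $\cV$ is
\begin{align}
&H=N\Big|\rho\,\ell\cdot z+\frac{\theta c_1c_2}N\zeta\Big|^2+C|\zeta|^2+2p_1c_1^2|z_1|^2-\tfrac12p_2c_2^2|z_2|^2\,,\label{Hex}\\
&C=2(c_2^2-c_1^2)-\frac{\theta^2c_1^2c_2^2}N\,.
\end{align}
This has the form (\ref{split}), with $H_0$ given by the last three terms.

There are three cases. If $c_2=0$, then $H$ is negative along $\zeta$. If $c_2^2>2c_1^2$, the value of $H$ on $(0,p_1c_1,p_2c_2)$ is $2p_1^3c_1^4-\frac12p_2^3c_2^4$, which is negative because $p_1<p_2$. In the remaining case $0<c_2^2\le2c_1^2$ we claim that $C<0$. This is clear for $c_2\le c_1$. For $c_2>c_1$, eq.~(\ref{ineq}) gives $N<2c_2^2$ and $\theta^2>4$, so that $C<2(c_2^2-c_1^2)-2c_1^2\le0$. Thus $H_0$ is negative definite on the plane $z_1=0$, and $m^2(0)<0$. Explicitly, $H$ is negative on any vector of this plane that makes the square in (\ref{Hex}) vanish. We conclude that \emph{every stationary point of every superpotential has a tachyon}.

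On $\cE$, however, we have $\ell\cdot z=0$, and (\ref{Hex}) gives
\begin{equation}
m^2_{f\bar x}=0\,,\qquad m^2_{x\bar x}\propto c_2^2-c_1^2\,,\qquad m^2_{f\bar f}\propto4p_1^3c_1^4-p_2^3c_2^4\,,
\end{equation}
with positive coefficients. So $m^2_{\rm BS}>0$ whenever $1<c_2^2/c_1^2<2(p_1/p_2)^{3/2}$. These inequalities and (\ref{stats}) hold for instance at $z=0$ with
\begin{equation}
s=\tfrac1{10}\,,\qquad c_1^2=\tfrac{10}{39}\,,\qquad c_2^2=\tfrac54\,c_1^2\,.
\label{point}
\end{equation}
The bound of \cite{BS} is therefore positive in a theory that has no metastable vacuum.

As a third example, remove $z_2$ from (\ref{model}). The previous formulas apply with $c_2=0$, and (\ref{stats}) has a solution for every $s$. At every stationary point,
\begin{equation}
H=-2c_1^2|\zeta|^2+2p_1c_1^2|z_1|^2\,.
\end{equation}
The Goldstino partners always have a positive average square mass, while the Goldstone partner is always tachyonic. This is a model of the type whose existence was suggested in the conclusions of \cite{BS}.

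As a last example, we show that intermediate values of $t$ are needed. Start from the three-field background (\ref{point}). There $m^2(0)<0$, so by continuity $m^2(t_0)<0$ for some $t_0>0$. Add a neutral field $z_3$ through the term $(1-\epsilon|z_1|^2)|z_3|^2$ in $K$, with $z_3=0$ and $F^3=0$ in the background. The new field does not mix with the others in $H_0$ or $\gamma$, and does not appear in $b$. By (\ref{S}), it only adds to $\cH_t$ the double eigenvalue $\epsilon|F^1|^2-t^2$. Choose $0<\epsilon|F^1|^2<t_0^2$. Then $H_0$ has two positive eigenvalues, the new eigenvalue is negative at $t_0$, and the restriction of $H$ to $\cE$ is unchanged. The four-field model thus has
\begin{equation}
m^2(0)>0\,,\qquad m^2(\infty)>0\,,\qquad m^2(t_0)<0\,.
\end{equation}
This background is unstable for every superpotential, and neither endpoint of the family (\ref{bound}) detects it.

\end{document}
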